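\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title[A Short Proof of the Uniform Identification]{A Short Proof of the Uniform Identification of Stable Sheaf Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorindo, Reed, Roshan Zamir, and Yu proved that the arithmetic complexes $C_\bullet(x,1^d)$ and $C_\bullet(-x-2d,1^d)$ are isomorphic over the ring of integer valued polynomials, confirming a conjecture of Gao, Raicu, and VandeBogert. We give a short proof. At integer values of $x$, the two complexes are graded pieces of a single complex in opposite degrees, and inverting the variables exchanges them. The only combinatorial input is the binomial theorem. The argument also shows that the isomorphism is an involution, and that it belongs to a family of maps indexed by the non-zero integers.
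\end{abstract}

\maketitle

\section{Introduction}

Over a field of characteristic zero, the cohomology of every line bundle on a flag variety is given by the Borel--Weil--Bott theorem \cite{Bott}. No comparable answer is available in positive characteristic, although there are general results such as Kempf's vanishing theorem \cite{Kempf} and Andersen's criterion for the non-vanishing of $H^1$ \cite{Andersen}.

Raicu and VandeBogert \cite{RV} approached the problem by letting the dimension grow. Among other things, they proved that if $\mathbb{S}_\lambda$ is a Schur functor and $\Omega$ is the cotangent sheaf of $\mathbb{P}^N$, then $H^i(\mathbb{P}^N,\mathbb{S}_\lambda\Omega)$ takes a stable value $H^i_{st}(\mathbb{S}_\lambda\Omega)$ for large $N$. For hooks and two column partitions they computed these groups from \emph{arithmetic complexes}, whose differentials are matrices of binomial coefficients, and found that the two families of answers agree after reindexing. Gao, Raicu, and VandeBogert \cite[Conjecture 2.3]{GRV} then conjectured an isomorphism between the complexes themselves, over the ring $R\subset\Q[x]$ of integer valued polynomials. This was proved by Fiorindo, Reed, Roshan Zamir, and Yu \cite[Theorem 1.1]{FRRY}.

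\begin{theorem}[Fiorindo--Reed--Roshan Zamir--Yu]\label{main}
Let $d\geq 1$. As complexes of $R$-modules,
\[C_\bullet(x,1^d)\cong C_\bullet(-x-2d,1^d).\]
\end{theorem}

The proof in \cite{FRRY}, which is the only earlier one known to us, starts from explicit matrices whose entries are products of binomial coefficients. They are shown to commute with the differentials by a comparison of coefficients that uses two auxiliary lemmas, Vandermonde's identity, and a cubic binomial identity of Sz\'ekely \cite{Szekely}. A separate triangularity argument gives invertibility.

Our proof replaces these steps by one substitution. For an integer $n$, we realize $C_\bullet(n,1^d)$ as the part of degree $n+d$ of a complex of truncated Laurent polynomials in variables $u_0,u_1,\dots$. The substitution $u_i\mapsto u_i^{-1}$ visibly commutes with the differential and is its own inverse. It takes degree $n+d$ to degree $(-n-2d)+d$, and its matrices do not depend on $n$. This is the entire argument, and it relies on no outside results.

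The ingredients of the model are classical. It comes from truncating the \v{C}ech--Alexander complex of the multiplicative group, in the sense of Grothendieck \cite{Grothendieck}. Our change of variables is the passage between homogeneous and inhomogeneous cochains in group cohomology \cite{EM}, applied to polynomial cochains of the additive group such as those studied by Lazard \cite{Lazard}. For $n\geq1$, a description of the dual of $C_\bullet(n,1^d)$ by alternating sums of face maps is also a special case of the specialization complexes in \cite[Section 2.2]{RV2}. What we add is the observation that, once the variables are made invertible, this model carries a symmetry which proves Theorem \ref{main}.

The complexes are recalled in Section \ref{complexes}, and Theorem \ref{main} is proved in Section \ref{results}. Section \ref{applications} returns to stable cohomology and uses the substitution $u_i\mapsto u_i^q$ to obtain the following extension, in which $q=-1$ gives Theorem \ref{main}.

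\begin{theorem}\label{powers}
Let $d\geq 1$ and let $q$ be a non-zero integer. There is a morphism of complexes of $R$-modules
\[C_\bullet(x,1^d)\longrightarrow C_\bullet(q(x+d)-d,1^d)\]
which becomes an isomorphism after inverting $q$.
\end{theorem}

\section{Arithmetic Complexes}\label{complexes}

Fix $d\geq1$ and $w\in R$, and note that $\binom{w}{j}\in R$ for all $j\geq0$. Take a path with $d$ edges whose vertices have weights $w,1,\dots,1$ from left to right. Deleting $r$ of the edges leaves $r+1$ intervals. Their total weights are $w+a_0,a_1,\dots,a_r$, where $a=(a_0,\dots,a_r)$ lies in
\[S_r=\{a\in\Z^{r+1}\mid a_0\geq0,\ \ a_1,\dots,a_r\geq1,\ \ a_0+\dots+a_r=d\}.\]
Each element of $S_r$ arises exactly once in this way. The differential deletes one more edge, cutting a piece of weight $j$ off the right end of an interval.

\begin{definition}\label{def}
The \emph{arithmetic complex} $C_\bullet(w,1^d)$ has in homological degree $d-r$, for $0\leq r\leq d$, the free $R$-module with basis $\{e_a\mid a\in S_r\}$. Its differential is
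\begin{equation}\label{differential}
\begin{split}
\partial(e_a)={}&\sum_{j=1}^{a_0}\binom{w+a_0}{j}e_{(a_0-j,\,j,\,a_1,\dots,a_r)}\\
&+\sum_{i=1}^{r}(-1)^i\sum_{j=1}^{a_i-1}\binom{a_i}{j}e_{(a_0,\dots,a_{i-1},\,a_i-j,\,j,\,a_{i+1},\dots,a_r)}.
\end{split}
\end{equation}
We write $D_r(w)$ for the matrix of $\partial\colon C_{d-r}(w,1^d)\to C_{d-r-1}(w,1^d)$. For $n\in\Z$, we write $C^{\Z}_\bullet(n,1^d)$ for the complex of free abelian groups with matrices $D_r(n)$.
\end{definition}

\begin{remark}\label{dictionary}
This is the complex of \cite[Definition 2.1]{FRRY}, where intervals are recorded by their numbers of edges. Our $e_a$ is the basis element $f_{(\lambda_t,\dots,\lambda_1)}$ of that paper with $t=r+1$ and $(\lambda_t,\dots,\lambda_1)=(a_0,a_1-1,\dots,a_r-1)$.
\end{remark}

\begin{example}\label{d2}
Let $d=2$, and order the basis in the middle degree as $e_{(0,2)},e_{(1,1)}$. The vertical maps below form an isomorphism from $C_\bullet(x,1^2)$ to $C_\bullet(-x-4,1^2)$.
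\[
\begin{tikzcd}[ampersand replacement=\&, row sep=3.5em]
0\arrow{r} \& R\arrow{r}{\left(\begin{smallmatrix}\binom{x+2}{2}\\ x+2\end{smallmatrix}\right)}\arrow{d}[swap]{1}
\&[4em] R^2\arrow{r}{\left(\begin{smallmatrix}-2&\ x+1\end{smallmatrix}\right)}\arrow{d}{\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)}
\&[4em] R\arrow{r}\arrow{d}{1} \& 0\\
0\arrow{r} \& R\arrow{r}[swap]{\left(\begin{smallmatrix}\binom{x+3}{2}\\ -x-2\end{smallmatrix}\right)}
\& R^2\arrow{r}[swap]{\left(\begin{smallmatrix}-2&\ -x-3\end{smallmatrix}\right)}
\& R\arrow{r} \& 0
\end{tikzcd}
\]
\end{example}

For general $d$, Theorem \ref{main} asks for matrices $P_0,\dots,P_d$, invertible over $R$, with
\begin{equation}\label{goal}
P_{r+1}\,D_r(x)=D_r(-x-2d)\,P_r\qquad\text{for }0\leq r<d.
\end{equation}
The next section produces integer matrices satisfying \eqref{goal} and $P_r^2=1$.

\section{Main results}\label{results}

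We first rewrite $C^\Z_\bullet(n,1^d)$ in terms of Laurent polynomials (Lemma \ref{model}) and then deduce Theorem \ref{main}. Afterwards, Corollary \ref{formula} computes the resulting matrices.

For $r\geq0$, let $I_r\subset\Z[u_0^{\pm1},\dots,u_r^{\pm1}]$ be the ideal generated by the differences of the variables, and set
\[A_r=\Z[u_0^{\pm1},\dots,u_r^{\pm1}]/I_r^{d+1},\]
graded by $\deg u_i=1$. Put $z_0=u_0$ and $z_i=u_i-u_{i-1}$ for $1\leq i\leq r$. Then $I_r=(z_1,\dots,z_r)$ and
\[A_r=\Z[z_0^{\pm1},z_1,\dots,z_r]/(z_1,\dots,z_r)^{d+1}.\]
Indeed, in the ring on the right each $u_i=z_0+(z_1+\dots+z_i)$ is a unit plus a nilpotent, so it is already invertible.

For $n\in\Z$, let $M_r(n)$ be the part of degree $n+d$ of the principal ideal $(z_1\cdots z_r)$ of $A_r$, the empty product being $1$. A basis of $M_r(n)$ consists of the monomials of degree $n+d$ in which the exponents of $z_1,\dots,z_r$ are positive and have sum at most $d$. These are the monomials
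\[z_0^nz^a=z_0^{n+a_0}z_1^{a_1}\cdots z_r^{a_r},\qquad a\in S_r.\]
We identify $C^\Z_{d-r}(n,1^d)$ with $M_r(n)$ by $e_a\mapsto z_0^nz^a$.

For $0\leq i\leq r+1$, omitting the variable $u_i$ defines a ring homomorphism
\[\delta_i\colon A_r\longrightarrow A_{r+1},\qquad F\longmapsto F(u_0,\dots,\widehat{u_i},\dots,u_{r+1}),\]
since this substitution takes $I_r$ into $I_{r+1}$. Let $\delta=\sum_{i=0}^{r+1}(-1)^i\delta_i$.

\begin{lemma}\label{model}
For every $n\in\Z$, the restriction of $\delta$ to $M_r(n)$ is the differential $\partial$ of $C^\Z_\bullet(n,1^d)$.
\end{lemma}

\begin{proof}
Write a basis element $z_0^nz^a$ as $m=z_0^{c_0}\cdots z_r^{c_r}$, and for $1\leq i\leq r+1$ set
\[m_i=z_0^{c_0}\cdots z_{i-1}^{c_{i-1}}\,z_{i+1}^{c_i}\cdots z_{r+1}^{c_r}.\]
The map $\delta_i$ sends $z_\ell$ to $z_\ell$ if $\ell<i$, to $z_i+z_{i+1}$ if $\ell=i$, and to $z_{\ell+1}$ if $\ell>i$. Hence $\delta_{r+1}(m)=m_{r+1}$, and for $0\leq i\leq r$ the binomial theorem gives
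\[\delta_i(m)=\sum_{j\geq0}\binom{c_i}{j}\,z_0^{c_0}\cdots z_{i-1}^{c_{i-1}}\cdot z_i^{c_i-j}z_{i+1}^{j}\cdot z_{i+2}^{c_{i+1}}\cdots z_{r+1}^{c_r}.\]
The expansion is also valid when $i=0$ and $c_0<0$, because $z_1/z_0$ is nilpotent.

For $i=0$, the term $j=0$ is $m_1$, and the terms with $j>a_0$ vanish because then $j+a_1+\dots+a_r>d$. For $1\leq i\leq r$, the sum ends at $j=a_i$, and its first and last terms are $m_{i+1}$ and $m_i$. All the other terms, taken with the signs $(-1)^i$, are exactly those of \eqref{differential}. Therefore
\[\delta(m)-\partial(m)=m_1+\sum_{i=1}^{r}(-1)^i(m_i+m_{i+1})+(-1)^{r+1}m_{r+1}=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be the involution of $\Z[u_0^{\pm1},\dots,u_r^{\pm1}]$ that sends every $u_i$ to $u_i^{-1}$. It multiplies each of $z_1,\dots,z_r$ by a unit:
\begin{equation}\label{unit}
\sigma(z_i)=u_i^{-1}-u_{i-1}^{-1}=-\frac{z_i}{u_{i-1}u_i}.
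\end{equation}
So $\sigma$ preserves the ideals $I_r$ and $(z_1\cdots z_r)$, and it induces an involution of $A_r$. Since it negates degrees, it exchanges $M_r(n)$ and $M_r(-n-2d)$. It commutes with each $\delta_i$, because $\delta_i$ only renames variables. By Lemma \ref{model}, it is an isomorphism of complexes
\[\sigma\colon C^\Z_\bullet(n,1^d)\longrightarrow C^\Z_\bullet(-n-2d,1^d)\qquad\text{for every }n\in\Z.\]

Let $P_r=(p_{ba})$ be the integer matrix of $\sigma\colon M_r(0)\to M_r(-2d)$, so that $\sigma(z^a)=\sum_{b\in S_r}p_{ba}\,z_0^{-2d}z^b$. Multiplying by $\sigma(z_0^n)=z_0^{-n}$ gives
\[\sigma(z_0^nz^a)=\sum_{b\in S_r}p_{ba}\,z_0^{-n-2d}z^b.\]
Thus $P_r$ is the matrix of $\sigma\colon M_r(n)\to M_r(-n-2d)$ for every $n$. It follows that $P_r^2=1$, and that \eqref{goal} holds at every integer value of $x$. The entries on both sides of \eqref{goal} are polynomials in $\Q[x]$, so they are equal.
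\end{proof}

\begin{example}
For $d=2$, we have $\sigma(z_1)=-z_0^{-2}z_1+z_0^{-3}z_1^2$ in $A_1$. Hence $\sigma(z_1^2)=z_0^{-4}z_1^2$ and $\sigma(z_0z_1)=z_0^{-4}(z_1^2-z_0z_1)$. These are the two columns of the middle vertical map in Example \ref{d2}.
\end{example}

The proof did not require the entries of $P_r$. We compute them only to compare our isomorphism with the original one.

\begin{corollary}\label{formula}
For $a,b\in S_r$,
\[p_{ba}=(-1)^{d-b_0}\prod_{i=1}^{r}\binom{b_i-1+\sum_{\ell>i}(a_\ell+b_\ell)}{b_i-a_i},\]
where a binomial coefficient with negative lower entry is zero.
\end{corollary}

\begin{proof}
Put $a_{r+1}=0$ and $N_i=a_i+\sum_{\ell=i+1}^r(a_\ell+b_\ell)$. By \eqref{unit},
\[\sigma(z^a)=(-1)^{a_1+\dots+a_r}\,z_1^{a_1}\cdots z_r^{a_r}\prod_{i=0}^ru_i^{-a_i-a_{i+1}}.\]
To extract the coefficient of $z_1^{b_1}\cdots z_r^{b_r}$, substitute $u_i=u_{i-1}+z_i$ for $i=r,\dots,1$ in turn. At the start, $u_r$ has exponent $-N_r$. If $u_i$ has exponent $-N_i$ when its turn comes, the only relevant term of its expansion is
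\[\binom{-N_i}{b_i-a_i}z_i^{b_i-a_i}u_{i-1}^{-N_i-b_i+a_i}.\]
This leaves $u_{i-1}$ with exponent $-(a_{i-1}+b_i+N_i)=-N_{i-1}$. Consequently $p_{ba}=\prod_{i=1}^r(-1)^{a_i}\binom{-N_i}{b_i-a_i}$, and the formula follows from $\binom{-N}{j}=(-1)^j\binom{N+j-1}{j}$.
\end{proof}

\begin{remark}
Under the dictionary of Remark \ref{dictionary}, Corollary \ref{formula} is the formula that defines the map $\alpha_\bullet$ in \cite[Section 2]{FRRY}, with our $i$-th factor corresponding to the factor indexed there by $s=r-i$. So that map is inversion of the variables written in a monomial basis, and each of its matrices is its own inverse.
\end{remark}

\section{Applications and Future Work}\label{applications}

We begin by recalling, following \cite[Section 4]{FRRY}, what Theorem \ref{main} says about sheaf cohomology. Let $\kk$ be an algebraically closed field and let $m\geq d\geq1$. By \cite[Theorems 5.4 and 5.7(2)]{RV}, there are isomorphisms of vector spaces
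\begin{align}
H^i_{st}(\mathbb{S}_{(d+1,1^{m-d})}\Omega)&\cong H_{m+1-i}\bigl(C^\Z_\bullet(m-d+1,1^d)\otimes\kk\bigr),\label{hook}\\
H^i_{st}(\mathbb{S}_{(2^d,1^{m-d})}\Omega)&\cong H_{i-m}\bigl(C^\Z_\bullet(-m-d-1,1^d)\otimes\kk\bigr).\notag
\end{align}
Setting $x=m-d+1$ in Theorem \ref{main} identifies the two complexes on the right. This recovers the duality of \cite[Theorem 6.12]{RV},
\[H^i_{st}(\mathbb{S}_{(2^d,1^{m-d})}\Omega)\cong H^{2m+1-i}_{st}(\mathbb{S}_{(d+1,1^{m-d})}\Omega).\]
The version over $\Z$ in \cite[Theorem 1.2]{FRRY} uses Theorem \ref{main} only through the same specialization, so its derivation there is unchanged.

Next we replace inversion by an arbitrary non-zero power.

\begin{proof}[Proof of Theorem \ref{powers}]
Let $\sigma_q$ be the ring endomorphism that sends every $u_i$ to $u_i^q$. For $1\leq i\leq r$,
\[\sigma_q(z_i)=u_i^q-u_{i-1}^q=z_ig_i,\]
where $g_i$ is a Laurent polynomial with $g_i\equiv qz_0^{q-1}\pmod{I_r}$. So $\sigma_q$ takes each of the ideals $I_r$ and $(z_1\cdots z_r)$ into itself. It also multiplies degrees by $q$ and commutes with each $\delta_i$. By Lemma \ref{model}, it defines morphisms
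\[C^\Z_\bullet(n,1^d)\longrightarrow C^\Z_\bullet(q(n+d)-d,1^d),\qquad n\in\Z.\]
Their matrices are independent of $n$ because $\sigma_q(z_0^nz^a)=z_0^{qn}\sigma_q(z^a)$. As in the proof of Theorem \ref{main}, these matrices therefore define a morphism over $R$.

The congruences for the $g_i$ give $\sigma_q(z^a)\equiv q^{d-a_0}z_0^{qd-d}z^a$ modulo $I_r^{d-a_0+1}$. In other words, $e_a$ maps to $q^{d-a_0}e_a$ plus a combination of the $e_b$ with $b_0<a_0$. The matrices are thus triangular with powers of $q$ on the diagonal, and they are invertible over $\Z[1/q]$.
\end{proof}

\begin{corollary}\label{valuation}
Fix $d\geq1$ and a prime $p$. For integers $n\neq-d$, the isomorphism class of $C^\Z_\bullet(n,1^d)\otimes\Z_{(p)}$ depends only on the $p$-adic valuation of $n+d$.
\end{corollary}

\begin{proof}
Write $n+d=qp^v$ with $p\nmid q$. Setting $x=p^v-d$ in Theorem \ref{powers} shows that the complex is isomorphic to $C^\Z_\bullet(p^v-d,1^d)\otimes\Z_{(p)}$.
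\end{proof}

By \eqref{hook}, the stable cohomology of a hook in characteristic $p$ is therefore determined, up to a shift in degree, by the length of its first row and the $p$-adic valuation of its number of boxes. The dimensions themselves are computed in \cite[Section 6]{RV}.

Arithmetic complexes are defined in \cite{GRV} for arbitrary weights $(x,w_1,\dots,w_d)$ with non-negative integers $w_i$. Our argument needs all $w_i$ to equal $1$, so that the basis monomials span a full graded piece of an ideal preserved by $\sigma$. We do not know which other weights admit symmetries that come from a change of variables.

\begin{thebibliography}{99}

\bibitem{Andersen}
H.~H. Andersen, \emph{The first cohomology group of a line bundle on $G/B$}, Invent. Math. \textbf{51} (1979), 287--296.

\bibitem{Bott}
R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957), 203--248.

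\bibitem{EM}
S.~Eilenberg and S.~Mac Lane, \emph{Cohomology theory in abstract groups. I}, Ann. of Math. (2) \textbf{48} (1947), 51--78.

\bibitem{FRRY}
L.~Fiorindo, E.~Reed, S.~Roshan Zamir, and H.~Yu, \emph{A uniform identification of stable sheaf cohomology}, arXiv:2309.17416.

\bibitem{GRV}
Z.~Gao, C.~Raicu, and K.~VandeBogert, \emph{Some questions arising from the study of cohomology on flag varieties}, arXiv:2308.04334.

\bibitem{Grothendieck}
A.~Grothendieck, \emph{Crystals and the de Rham cohomology of schemes}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, Amsterdam, 1968, 306--358.

\bibitem{Kempf}
G.~R. Kempf, \emph{Linear systems on homogeneous spaces}, Ann. of Math. (2) \textbf{103} (1976), 557--591.

\bibitem{Lazard}
M.~Lazard, \emph{Lois de groupes et analyseurs}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{72} (1955), 299--400.

\bibitem{RV}
C.~Raicu and K.~VandeBogert, \emph{Stable sheaf cohomology on flag varieties}, arXiv:2306.14282.

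\bibitem{RV2}
C.~Raicu and K.~VandeBogert, \emph{Stable sheaf cohomology and Koszul--Ringel duality}, arXiv:2509.08923.

\bibitem{Szekely}
L.~A. Sz\'ekely, \emph{Common origin of cubic binomial identities; a generalization of Sur\'anyi's proof on Le Jen Shoo's formula}, J. Combin. Theory Ser. A \textbf{40} (1985), 171--174.

\end{thebibliography}

\end{document}
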